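\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\Crys}{\mathcal{C}rys}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Rigidity of crystals and combinatorial Satake]{Rigidity of crystals and a combinatorial Satake equivalence for Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kamnitzer built a coboundary category from the components of convolution fibres in the affine Grassmannian of a reductive group, and identified it with the category of crystals of the dual group. We extend this equivalence to simply connected symmetrizable Kac--Moody groups and show that it is unique. The proof rests on a rigidity theorem: any monoidal category built from multiplicity sets of the correct cardinalities is equivalent to the category of crystals in exactly one way, and has exactly one coboundary structure.
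\end{abstract}

\maketitle

\section{Introduction}
Fix a complex reductive group $G$ with dual group $G^\vee$. By the geometric Satake equivalence \cite{MV}, the tensor product multiplicities $c_{\lambda\mu}^\nu$ of $G^\vee$ count top-dimensional components of convolution fibres in the affine Grassmannian of $G$. Kamnitzer \cite{K} organized these sets of components into a monoidal category $\CS$ with a commutor. He proved that $\CS$ is equivalent, as a coboundary category, to the category $G^\vee$-$\Crys$ of crystals.

We show that such an equivalence is forced by the numbers $c_{\lambda\mu}^\nu$ alone. This allows us to extend it to Kac--Moody groups.

\subsection{The combinatorial Satake category}
For Kac--Moody groups, Gaussent and Rousseau related MV cycles to Littelmann paths \cite{GR1} and proved the Satake isomorphism for functions \cite{GR2}. Bouthier and Vasserot \cite{BV} showed that the intersections defining MV cycles are of finite type and counted their top-dimensional components. In affine type they obtained a Satake equivalence of abelian categories, leaving the monoidal structure for future work.

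Starting from their count, we construct $\CS$ for Kac--Moody groups, with associator and commutor given by the same recipes as in \cite{K}.

\begin{Theorem}\label{th:main}
Let $G$ be a connected complex reductive group, or a minimal simply connected complex Kac--Moody group with symmetrizable Cartan matrix. There is an equivalence of coboundary categories $\CS\cong G^\vee$-$\Crys$ which sends the simple object $A(\lambda)$ to the crystal $B(\lambda)$ for every $\lambda$. Up to unique isomorphism, it is the only monoidal equivalence which does so.
\end{Theorem}

For reductive $G$, existence is the main theorem of \cite{K}. To our knowledge the Kac--Moody case is new, and so is uniqueness in the reductive case.

\subsection{The equivalence with crystals}
The proof in \cite{K} uses the crystal structure on MV cycles \cite{BG} and the geometric form of Kashiwara's involution \cite{BFG}. We need neither. By a \emph{combinatorial category} we mean a monoidal category whose tensor product is defined, like that of $\CS$, by sets $C_{\lambda\mu}^\nu$ of cardinality $c_{\lambda\mu}^\nu$ (see section \ref{se:moncat}). The associator is arbitrary, subject to the pentagon axiom.

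\begin{Theorem}\label{th:rigid}
Fix any symmetrizable root datum, and let $\mathcal C$ be a combinatorial category for it.
\begin{enumerate}
\item There is a monoidal equivalence from $\mathcal C$ to the category of crystals sending each $A(\lambda)$ to $B(\lambda)$. It is unique up to unique isomorphism.
\item Exactly one commutor on $\mathcal C$ satisfies the cactus axiom. It makes $\mathcal C$ a coboundary category, and the equivalence in (1) preserves it.
\end{enumerate}
\end{Theorem}

In particular, the crystal commutor is the only coboundary structure on crystals. It was constructed by Henriques and Kamnitzer \cite{HK} in finite type. In symmetrizable type it was defined by Kamnitzer and Tingley \cite{KT}, and Savage \cite{S} proved the cactus axiom using quiver varieties. Our argument also reproves its existence.

The closest earlier result is Joseph's theorem on the uniqueness of closed families of highest weight crystals \cite[6.4.21]{J}, which assumes that crystal operators are already given. Presentations of crystal categories in finite type appear in \cite{AS,AHT}. In the linear setting, fusion rules do not determine the category, because of the quantum parameter; Kazhdan and Wenzl \cite{KW} classified the possibilities in type $A$.

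Theorem \ref{th:rigid} uses only the basic properties of crystals. The Kac--Moody case of Theorem \ref{th:main} also uses the results of the preprint \cite{BV} stated in section \ref{se:gr}, and these are our only reason for assuming that $G$ is simply connected. We do not construct a convolution product on perverse sheaves.

\section{Background}
\subsection{Notation}
A \emph{symmetrizable root datum} consists of a lattice $X$, a finite set $I$, linearly independent elements $\alpha_i\in X$, and linearly independent forms $h_i:X\to\Z$, for $i\in I$, such that $(h_i(\alpha_j))$ is a symmetrizable generalized Cartan matrix. For a group $G$, we take $X$ to be its coweight lattice, the $\alpha_i$ its simple coroots and the $h_i$ its simple roots.

Let $X_+$ be the set of dominant elements and let $Q_+=\sum\N\alpha_i$, where $0\in\N$. We write $\mu\le\lambda$ if $\lambda-\mu\in Q_+$, and $\hgt$ for the height on $Q_+$. Let $V(\lambda)$ be the integrable module of highest weight $\lambda\in X_+$. The multiplicity $c_{\lambda\mu}^\nu$ of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ is finite, is symmetric in $\lambda,\mu$, and vanishes unless $\nu\le\lambda+\mu$. For $k\in\N$,
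\begin{equation}\label{eq:CG}
c_{\lambda\mu}^{\lambda+\mu-k\alpha_j}=
\begin{cases}1&\text{if } k\le\min(h_j(\lambda),h_j(\mu)),\\0&\text{otherwise.}\end{cases}
\end{equation}

For each $j$, fix $\eta_j\in X_+$ with $h_j(\eta_j)=0$ and $h_i(\eta_j)>0$ for $i\ne j$. We call $\lambda$ \emph{long} if $\lambda-\eta_j\in X_+$ for all $j$. Long weights exist, and they stay long when a dominant weight is added.

\subsection{Affine Grassmannian}\label{se:gr}
Let $G$ be as in Theorem \ref{th:main}. It is an affine ind-variety \cite{Ku,BV}. So is $\cG=G(\C[t^{\pm1}])$, and $\cH=G(\C[t])$ is a closed subgroup. Let $T$ be the maximal torus and $N_-$ the negative unipotent subgroup. We put
$$\Gr=\cG/\cH,\qquad \Gr^\lambda=\cH t^\lambda,\qquad T^\mu=N_-(\C[t^{\pm1}])\,t^\mu .$$
We use the following facts. For reductive groups see \cite{MV}. For Kac--Moody groups see \cite[\S\S1.3--1.4]{BV}.
\begin{enumerate}
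\item[(G1)] $\Gr$ is the disjoint union of the $T^\mu$, for $\mu\in X$.
\item[(G2)] The double cosets $\cH t^\lambda\cH$, for $\lambda\in X_+$, are distinct, and their union is a semigroup.
\item[(G3)] If $\mu\le\lambda$, then $\Gr^\lambda\cap T^\mu$ is the set of points of a scheme of finite type. Its dimension is at most $\hgt(\lambda-\mu)$, and exactly $\dim V(\lambda)_\mu$ of its components have this dimension.
\end{enumerate}

Also, $\Gr^\lambda\cap T^\mu$ is empty unless $\mu\le\lambda$. We recall the argument for simply connected $G$. Let $V$ be the integrable $G$-module of highest weight $\omega$, and let $\xi$ be the coefficient of the highest weight vector. Suppose that $g\cH\in T^\mu$ and $g\cH=ht^\lambda\cH$ with $h\in\cH$. Then $\xi(gV[t])=t^{\langle\omega,\mu\rangle}\C[t]$. For some weight vector $v$, the polynomial $\xi(hv)$ has nonzero constant term, and then $\xi(ht^\lambda v)$ has order at most $\langle\omega,\lambda\rangle$. Thus $\langle\omega,\lambda-\mu\rangle\ge0$ for all dominant $\omega$, which gives $\mu\le\lambda$.

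We write $d(L,L')=\lambda$ if $(L,L')$ is a $\cG$-translate of $(1,t^\lambda)$. This distance is only partially defined. A \emph{chain} is a sequence $(L_0,\dots,L_n)$ in which each $d(L_{p-1},L_p)$ is defined. By (G2), $d(L_p,L_q)$ is then defined for all $p<q$.

\subsection{Monoidal categories}\label{se:moncat}
Following \cite{K}, consider the category whose objects are families of sets $R=(R_\lambda)_{\lambda\in X_+}$ and whose morphisms are families of maps. The simple object $A(\lambda)$ is a single point placed at $\lambda$. Sets $C_{\lambda\mu}^\nu$ of cardinality $c_{\lambda\mu}^\nu$ define a tensor product
$$(R\otimes S)_\nu=\bigsqcup_{\lambda,\mu}R_\lambda\times S_\mu\times C_{\lambda\mu}^\nu .$$
A \emph{combinatorial category} is this category, with such a tensor product and an associator satisfying the pentagon axiom. The object $A(0)$ is then a unit.

\subsubsection{Polygons}
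We describe combinatorial categories in the language of 2-Segal sets, due to Dyckerhoff and Kapranov \cite{DK}. A \emph{polygon system} $\cP$ assigns a set of \emph{polygons} to each finite ordered set of at least two \emph{vertices}. It has restriction maps $x\mapsto x|_S$ to subsets of vertices, functorial for order-preserving injections. We call $x|_S$ a \emph{face} of $x$.

A pair $pq$ of vertices with $p<q$ is a \emph{side} if they are consecutive, the \emph{base} if they are the first and last, and a \emph{diagonal} otherwise. A diagonal has an \emph{inner} face, on the vertices from $p$ to $q$, and an \emph{outer} face, on the vertices not strictly between $p$ and $q$. We require the following.
\begin{enumerate}
\item[(P1)] The polygons with two vertices are the elements of $X_+$. So every pair $pq$ in a polygon has a \emph{label} $d_{pq}\in X_+$.
\item[(P2)] There are $c_{\lambda\mu}^\nu$ triangles with sides $\lambda,\mu$ and base $\nu$.
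\item[(P3)] For each diagonal $pq$, taking the inner and outer faces is a bijection onto the pairs of polygons which agree on $d_{pq}$.
\end{enumerate}
Thus polygons can be cut and glued along any family of non-crossing diagonals.

A combinatorial category gives a polygon system, whose polygons are the morphisms $A(\nu)\to A(\lambda_1)\otimes\dots\otimes A(\lambda_n)$. Indeed, a bracketing is a triangulation, and it expresses such a morphism as a compatible family of elements of the sets $C$. Mac Lane's coherence theorem makes the faces independent of the triangulation used to compute them. Conversely, a polygon system gives a combinatorial category. The $C_{\lambda\mu}^\nu$ are the sets of triangles, and the associator is the \emph{flip} between the two triangulations of a quadrilateral. The pentagon axiom holds because all five bracketings describe the same set of pentagons.

Simple objects have no nontrivial automorphisms. So a monoidal equivalence fixing each $A(\lambda)$ is, up to unique isomorphism, a family of label-preserving bijections on triangles which respects flips. Since any two triangulations are connected by flips, this is the same as a label-preserving isomorphism of polygon systems. All our isomorphisms will preserve labels.

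\subsubsection{Defects}
In a polygon, let $\delta(p,q)$ be the sum of the labels of the sides between $p$ and $q$, minus $d_{pq}$. The \emph{defect} of the polygon is the value of $\delta$ on the base. The defect of the face $pqr$ is
$$D_{pqr}=d_{pq}+d_{qr}-d_{pr}\in Q_+ .$$
When a polygon is cut into pieces, its defect is the sum of the defects of the pieces. In particular, a quadrilateral with vertices $0,1,2,3$ has defect
\begin{equation}\label{eq:quad}
D_{012}+D_{023}=D_{013}+D_{123}.
\end{equation}
It also follows that $\delta$ is increasing under inclusion of intervals, and that $\delta(p,q)+\delta(r,s)$ is at most the defect when $q\le r$.

A polygon of defect $0$ is \emph{straight}. There is exactly one straight polygon with given sides. To \emph{subdivide} a side is to glue a straight triangle onto it. To \emph{extend} a polygon with base $0n$ on the left by $\kappa\in X_+$ is to add a new first vertex $\ell$ and glue on the straight triangle $\ell0n$ with $d_{\ell0}=\kappa$. Extension on the right is defined in the same way.

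For a triangle $b$ with vertices $0,1,2$, we write $\kappa*b$ for the face $\ell12$ of its left extension, and we define $b*\kappa$ symmetrically. We have
\begin{equation}\label{eq:ext}
\kappa*(\kappa'*b)=(\kappa+\kappa')*b,\qquad(\kappa*b)*\kappa'=\kappa*(b*\kappa'),
\end{equation}
and likewise on the right. In each identity, both sides are the same face of a polygon obtained by gluing a straight polygon to the base of $b$.

\subsubsection{Commutativity}
A \emph{commutor} is a natural isomorphism $\sigma_{A,B}:A\otimes B\to B\otimes A$. With associators suppressed, the \emph{cactus axiom} reads
$$\sigma_{A,C\otimes B}\circ(1\otimes\sigma_{B,C})=\sigma_{B\otimes A,C}\circ(\sigma_{A,B}\otimes1).$$
A coboundary structure is a commutor which satisfies this axiom and $\sigma_{B,A}\sigma_{A,B}=1$ \cite{HK}.

Reversing the order of the vertices turns $\cP$ into another polygon system $\cP^{op}$. A commutor is a family of bijections $C_{\lambda\mu}^\nu\to C_{\mu\lambda}^\nu$, and the cactus axiom says that it respects flips. So commutors satisfying the cactus axiom are the same as isomorphisms $\cP\to\cP^{op}$.

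\subsection{Category of crystals}
The crystal $B(\lambda)$ is generated from its highest weight element $b_\lambda$ by the operators $f_i$, and $B(\lambda)\otimes B(\mu)$ is a disjoint union of $c_{\lambda\mu}^\nu$ copies of each $B(\nu)$ \cite{Kas}. The category of crystals consists of all disjoint unions of the $B(\lambda)$, with the maps of sets which commute with the crystal operations. It is equivalent to a combinatorial category, and we write $\cB$ for its polygon system.

We use Kashiwara's convention, which is opposite to that of \cite{K}; Theorem \ref{th:rigid} applies to both. Thus $f_i$ acts on $b\otimes c$ through the left factor exactly when $\varphi_i(b)>\varepsilon_i(c)$. The element $b\otimes c$ is of highest weight exactly when $b$ is, and $\varepsilon_i(c)\le h_i(\wt b)$ for all $i$.

A diagonal $pq$ in a polygon of defect $\beta$ is \emph{split} if $\delta(p,q)\notin\{0,\beta\}$. A polygon is \emph{split} if it has a split diagonal. A \emph{presentation} of a triangle is a split quadrilateral obtained by subdividing one of its two sides.

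\begin{Lemma}\label{le:crys}
The system $\cB$ has the following properties.
\begin{enumerate}
\item[(H)] In a quadrilateral, $D_{013}=0$ implies $D_{012}=0$, and $D_{023}=0$ implies $D_{123}=0$.
\item[(L)] A quadrilateral with $d_{12}=\eta_j$ and $D_{012}=D_{123}=0$ has defect in $\N\alpha_j$.
\item[(S)] Suppose that the defect of a triangle is not a multiple of a simple root. Then each long side can be subdivided so as to give a presentation.
\end{enumerate}
\end{Lemma}
\begin{proof}
A quadrilateral is a highest weight element $b_\lambda\otimes b\otimes c$ of $B(\lambda)\otimes B(\mu)\otimes B(\nu)$. We have $D_{012}=\mu-\wt b$ and $D_{023}=\nu-\wt c$. Moreover, $D_{013}=0$ means that $b\otimes c$ is of highest weight, and $D_{123}=0$ means that $b\otimes c$ lies in the component of $b_\mu\otimes b_\nu$.

(H) If $b\otimes c$ is of highest weight, then $b=b_\mu$. If $c=b_\nu$, then any sequence of operators $f_i$ taking $b_\mu$ to $b$ takes $b_\mu\otimes b_\nu$ to $b\otimes c$.

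(L) Here $b_\mu\otimes c=f_{i_r}\cdots f_{i_1}(b_\mu\otimes b_\nu)$, and every operator must act on the right factor. Suppose some index differs from $j$, and let $i$ be the first one. When $f_i$ is applied, the right factor has weight in $\nu-\N\alpha_j$, so it has $\varepsilon_i=0$. As $\varphi_i(b_\mu)=h_i(\eta_j)>0$, the operator acts on the left factor, a contradiction.

(S) Write the triangle as $b_\lambda\otimes b$ with $b=f_{i_r}\cdots f_{i_1}b_\mu$. If $\lambda$ is long, put $j=i_r$ and consider $b_{\lambda-\eta_j}\otimes b_{\eta_j}\otimes b$. Then $D_{123}\ne0$ by (L). Also $D_{013}\ne0$, since $\varepsilon_j(b)>0=h_j(\eta_j)$. So $13$ is split.

If $\mu$ is long, put $j=i_1$ and subdivide $\mu$ as $(\eta_j,\mu-\eta_j)$. This gives $b_\lambda\otimes b'\otimes b''$, where $b'\otimes b''=f_{i_r}\cdots f_{i_1}(b_{\eta_j}\otimes b_{\mu-\eta_j})$. The first operator acts on the right factor, so $D_{023}\ne0$. By (L), $D_{012}\ne0$. So $02$ is split.
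\end{proof}

These three properties are invariant under reversing the order of the vertices.

\section{Construction of the combinatorial Satake category}
Throughout this section, $G$ is as in Theorem \ref{th:main}.

\subsection{Components}
In the Kac--Moody case $\Gr$ is not an ind-variety, so we first explain what we mean by a component.

Call a subset of $\Gr^n$ \emph{constructible} if it is the image of a constructible subset of a finite-dimensional piece of $\cG^n$. Since $\cH$ is closed, a morphism from a variety to $\cG^n$ induces a closed equivalence relation on that variety. Quotients by constructible equivalence relations exist among constructible sets \cite[\S3.2]{M}. So a constructible subset of $\Gr^n$ is a variety up to piecewise isomorphism. In particular it has a dimension, and if this is at most $d$, it has a finite set $\Irr_d$ of components of dimension $d$.

For reductive $G$ these are the usual notions. They also agree with those in (G3), because a map from a scheme to the affine Grassmannian lifts \'etale locally to $\cG$. As $\C$ is uncountable, every countable cover of a constructible set by constructible subsets has a finite subcover.

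Fix a countable algebraically closed field $k\subset\C$ over which $G$, its Chevalley involution and the filtration of $\cG$ are defined. All sets and subgroups below are defined over $k$. The \emph{dimension} of a point $x$ over a field $k'\supset k$ is the transcendence degree of $k'(x)$ over $k'$. If $A$ has dimension at most $d$, then $\Irr_dA$ is the set of $\Aut(\C/k)$-orbits of points of $A$ of dimension $d$ over $k$. We call these points \emph{generic}; the bound $d$ will be clear from the context.

A closed subgroup of $\cG$ is \emph{connected} if each of its elements lies, together with $1$, on an irreducible subvariety of the subgroup. We need two examples.

The first is the stabilizer $H_\nu=\cH\cap t^\nu\cH t^{-\nu}$ of $(1,t^\nu)$, for $\nu\in X_+$. The curve $s\mapsto h(st)$ joins $h\in H_\nu$ to $h(0)\in G\cap H_\nu$ inside $H_\nu$. The group $G\cap H_\nu$ contains $TN_-$, so it is parabolic and is generated by $T$ and root subgroups. Hence $H_\nu$ is connected. The second is the stabilizer of $t^\tau$ in $N_-(\C[t^{\pm1}])$. It is conjugate to $N_-(\C[t])$, which is connected by the same argument.

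\begin{Lemma}\label{le:conn}
Let $A\subset\Gr^n$ be constructible of dimension at most $d$, and stable under a connected subgroup $\Gamma$. Two generic points of $A$ in the same $\Gamma$-orbit belong to the same component.
\end{Lemma}
\begin{proof}
Call the points $x$ and $\gamma x$. Choose irreducible varieties $S\subset\Gamma$ and $Z\subset\cG^n$ over $k$, such that $S$ contains $1$ and $\gamma$, and the image of $Z$ lies in $A$ and contains $x$. The action gives a map $f$ from $W=S\times Z$ to $A$, whose image contains $x$ and $\gamma x$.

The relation $R=\{(w,w'):f(w)=f(w')\}$ is closed in $W\times W$. For generic $w$, the fibre of $R\to W$ has dimension at least $\dim W-d$ at $(w,w)$. By upper semicontinuity, this holds for every $w$. So if a point in the image of $f$ has dimension $d$ over $k$, its fibre contains a point of dimension $\dim W$ over $k$. Thus $x$ and $\gamma x$ are both images of generic points of $W$, and all generic points of $W$ are conjugate.
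\end{proof}

\begin{Lemma}\label{le:fib}
Let $\Gamma\subset\cG$ be a closed subgroup, and let $o\in\Gr^a$ be a $k$-point with connected stabilizer $\Gamma_o$. Let $B$ and $F$ be constructible sets of dimensions at most $d$ and $e$, with $F$ stable under $\Gamma_o$. Suppose that a coordinate projection $\pi$ maps $B$ into $\Gamma o$. Then
$$A=\{(x,\gamma y):x\in B,\ y\in F,\ \gamma\in\Gamma,\ \gamma o=\pi(x)\}$$
is constructible of dimension at most $d+e$. Each generic point of $A$ can be written as $(x,\gamma y)$ with $x$ and $y$ generic, and their components define a bijection
$$\Irr_{d+e}A\longrightarrow\Irr_dB\times\Irr_eF.$$
\end{Lemma}
\begin{proof}
By the finite subcover property, all the $\gamma$ can be taken in one finite-dimensional piece of $\Gamma$. So $A$ is constructible.

Given $x\in B$, the Nullstellensatz provides $\gamma$, algebraic over $k(x)$, with $\gamma o=\pi(x)$. The fibre of $A$ over $x$ is $\gamma F$. The dimension of $(x,\gamma y)$ over $k$ is the dimension of $x$ over $k$ plus that of $y$ over $k(x)$. This is at most $d+e$, with equality exactly when $x$ is generic and $y$ is generic over $k(x)$. By Lemma \ref{le:conn}, the component of $y$ does not depend on $\gamma$. Every pair of components occurs.

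Finally, take two generic points giving the same pair. After applying an element of $\Aut(\C/k)$ they have the same $x$, and we may use the same $\gamma$ for both. The two points $y$ are then conjugate over the algebraic closure of $k(x)$. So the two points of $A$ are conjugate.
\end{proof}

\subsection{The combinatorial Satake category}
Let $F(\lambda_1,\dots,\lambda_n;\nu)$ be the set of chains with $L_0=1$, $L_n=t^\nu$ and $d(L_{p-1},L_p)=\lambda_p$. Its \emph{expected dimension} is $\hgt(\lambda_1+\dots+\lambda_n-\nu)$. We define $C_{\lambda\mu}^\nu$ to be the set of components of $F(\lambda,\mu;\nu)$ of the expected dimension. The next proof follows the double count of Braverman and Gaitsgory \cite{BG}.

\begin{Proposition}\label{pr:count}
The set $F(\lambda,\mu;\nu)$ is constructible, is empty unless $\nu\le\lambda+\mu$, and has at most the expected dimension. Moreover $|C_{\lambda\mu}^\nu|=c_{\lambda\mu}^\nu$.
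\end{Proposition}
\begin{proof}
For $\zeta\in X$, let $M^\zeta$ be the set of chains $(1,L_1,L_2)$ with successive distances $\lambda,\mu$ and with $L_2\in T^\zeta$. Its part where $L_1\in T^\tau$ is described by Lemma \ref{le:fib}, with
$$\Gamma=N_-(\C[t^{\pm1}]),\quad o=t^\tau,\quad B=\Gr^\lambda\cap T^\tau,\quad F=t^\tau(\Gr^\mu\cap T^{\zeta-\tau}).$$
Only the finitely many $\tau$ with $\zeta-\mu\le\tau\le\lambda$ occur. By (G1) and (G3), $M^\zeta$ is constructible of dimension at most $\hgt(\lambda+\mu-\zeta)$, with $\dim(V(\lambda)\otimes V(\mu))_\zeta$ components of this dimension. The first assertion follows, as $F(\lambda,\mu;\nu)$ is the subset of $M^\nu$ where $L_2=t^\nu$.

By (G2), we can also partition $M^\zeta$ according to $\nu=d(1,L_2)$. Only finitely many $\nu$ occur, since $\zeta\le\nu\le\lambda+\mu$. Each part is described by Lemma \ref{le:fib}, with $\Gamma=\cH$, $o=t^\nu$, $B=\Gr^\nu\cap T^\zeta$ and $F=F(\lambda,\mu;\nu)$. Therefore
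$$\sum_\nu|C_{\lambda\mu}^\nu|\dim V(\nu)_\zeta=\dim(V(\lambda)\otimes V(\mu))_\zeta$$
for every $\zeta$. Induction on $\hgt(\lambda+\mu-\nu)$ gives $|C_{\lambda\mu}^\nu|=c_{\lambda\mu}^\nu$.
\end{proof}

\subsection{Associativity constraint}
Fix a diagonal $pq$, and partition $F(\lambda_1,\dots,\lambda_n;\nu)$ according to $\kappa=d(L_p,L_q)$. Each part is described by Lemma \ref{le:fib}, with $\Gamma=\cG$, $o=(1,t^\kappa)$ and
$$B=F(\lambda_1,\dots,\lambda_p,\kappa,\lambda_{q+1},\dots,\lambda_n;\nu),\qquad F=F(\lambda_{p+1},\dots,\lambda_q;\kappa).$$
By induction on $n$, starting from Proposition \ref{pr:count}, only finitely many $\kappa$ occur, and $F(\lambda_1,\dots,\lambda_n;\nu)$ is constructible of at most the expected dimension. Its components of the expected dimension will be our polygons.

Say that a chain has \emph{type} $Z$ if one of its $\cG$-translates is a generic point of such a component $Z$. A chain has at most one type, by Lemma \ref{le:conn} applied to $H_\nu$. By Lemma \ref{le:fib}, if a chain has type $Z$, then its inner and outer subchains along any diagonal have types depending only on $Z$. Repeating this, the subchain on any set $S$ of vertices has a type depending only on $Z$. We call it $Z|_S$.

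These restriction maps are functorial by construction. Axiom (P3) is the bijection of Lemma \ref{le:fib}, and (P2) is Proposition \ref{pr:count}. So we have a polygon system $\cP_G$, and we define $\CS$ to be the associated combinatorial category. For reductive $G$, its associator is the one in \cite[\S3.2]{K}.

\subsection{Commutativity constraint}\label{se:comm}
Let $\psi$ be the Chevalley involution, which inverts $T$. It acts on $\cG$ and on $\Gr$. If $(L,L')=g(1,t^\lambda)$, then $(\psi L',\psi L)=\psi(g)t^{-\lambda}(1,t^\lambda)$, so $d(\psi L',\psi L)=d(L,L')$. Therefore
$$(L_0,\dots,L_n)\longmapsto(t^\nu\psi L_n,\dots,t^\nu\psi L_0)$$
is a bijection $F(\lambda_1,\dots,\lambda_n;\nu)\to F(\lambda_n,\dots,\lambda_1;\nu)$ defined over $k$. It preserves generic points and is compatible with subchains up to translation. So it induces an isomorphism $\cP_G\to\cP_G^{op}$, that is, a commutor on $\CS$ satisfying the cactus axiom. For $n=2$ it is the map $L\mapsto t^\nu\psi(L)$ of \cite[\S3.3]{K}.

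\section{The equivalence}
We now work with an arbitrary symmetrizable root datum. Both theorems will follow from the next result.

\begin{Theorem}\label{th:poly}
For every polygon system $\cP$, there is exactly one isomorphism $\Phi:\cB\to\cP$.
\end{Theorem}

We first treat defects which are multiples of a simple root, and then use induction on the height of the defect.

\subsection{Rank one}
By \eqref{eq:CG}, a polygon with defect in $\N\alpha_j$ is determined by its labels.

\begin{Proposition}\label{pr:rankone}
The arrays of labels of the quadrilaterals with defect in $\N\alpha_j$ are the same in all polygon systems.
\end{Proposition}
\begin{proof}
We record defects as integers. The flip expresses $D_{123}$ as a function of $D_{012}$, $D_{023}$ and the three sides $\lambda,\mu,\nu$. We claim that it depends on the sides only through $h_j$.

Suppose that a polygon with defect in $\N\alpha_j$ has a side $pq$ with label $\kappa$, where $h_j(\kappa)=0$. Every triangle with this side is straight. So by \eqref{eq:quad}, replacing the vertex $p$ by $q$ does not change the defect of any other triangle. Apply this to pentagons with sides $(\kappa,\lambda,\mu,\nu)$, $(\lambda,\kappa,\mu,\nu)$ and $(\lambda,\mu,\nu,\kappa)$. We find that adding $\kappa$ to any one side does not change the function. Two dominant weights with the same $h_j$ become equal after adding such weights, as one sees using large multiples of $\eta_j$. This proves the claim.

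Now $h_j(X)=m\Z$ with $m\in\{1,2\}$, and $h_j(X_+)=m\N$. Applying $h_j$ to all labels gives a polygon system for $SL_2$ or $PGL_2$, with labels in $m\N$. It suffices to show that its flips are forced.

\emph{Step 1: sides $(m,m,m)$.} There is a choice to make only when the defect $k$ satisfies $1\le k\le m$. Then the flip is a permutation $s_k:D_{012}\mapsto D_{123}$ of $\{0,\dots,k\}$. We show that $s_k(i)=k-i$.

Extend the triangle with sides $(m,m)$ and defect $k$ by $m$ on both sides. This gives a pentagon of defect $k$ with $D_{123}=k$. In it, $D_{012}=s_k^{-1}(k)$ and $D_{234}=s_k(k)$, so
$$s_k^{-1}(k)+s_k(k)\le k .$$
This settles $k=1$.

Let $k=m=2$. A pentagon with sides $2$ and base $0$ has $d_{03}=d_{14}=2$ and $D_{012}=D_{234}$, and each value $0,1,2$ of $D_{012}$ occurs. Hence $s_2$ is an involution, and the inequality gives $s_2(2)\le1$. Suppose that $s_2(2)=1$. Then the pentagon of the previous paragraph has $D_{012}=D_{234}=1$. Its face $0234$ has sides $(2,2,2)$ and defect $1$, so $D_{023}=0$ by the case $k=1$. This gives $\delta(0,3)=1<2=\delta(1,3)$, which is impossible. So $s_2$ exchanges $0$ and $2$.

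\emph{Step 2.} Consider a polygon with vertices $0,\dots,n+1$, all sides $m$, defect $k$, and $\delta(0,n)=0$. Then $k\le m$, and the polygon is determined by $k$. We show by induction on $n$ that $D_{n-1,n,n+1}=k$. We may assume that $n\ge2$ and $k>0$.

By gluing, there is a polygon $z$ with these vertices and sides, of defect $k$, with $D_{n-1,n,n+1}=k$. It suffices to show that $\delta(0,n)=0$ in $z$. If not, take the least $q\le n$ with $\delta(0,q)\ne0$. By induction, $D_{q-2,q-1,q}\ne0$. If $q<n$, the defect of $z$ would exceed $k$. If $q=n$, the last four vertices would contradict Step 1.

It follows that
\begin{equation}\label{eq:star}
D_{012}=0\ \Longrightarrow\ D_{123}=D_{023}\qquad\text{for sides }(a,b,m)\text{ with }b>0 .
\end{equation}
Indeed, this is clear if $a=0$, and otherwise we subdivide $a$ and $b$ into sides $m$. The mirror statement holds as well.

\emph{Step 3: sides $(m,b,m)$.} The flip is forced if $b=0$, and Step 1 covers $b=m$. If $b\ge2m$, subdivide the middle side at a vertex $v$ into two positive parts. The mirror of \eqref{eq:star} for the face $01v2$ gives $D_{01v}=D_{012}$, so $D_{0v2}=0$. Then \eqref{eq:star} for $0v23$ and for $1v23$ gives $D_{023}=D_{v23}=D_{123}$.

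\emph{Step 4.} We conclude with a growth diagram argument, as in \cite{vL}. In a polygon with all sides $m$, Step 3 for the face $(p,p+1,q,q+1)$ determines $d_{p+1,q+1}$ from $d_{p,q}$, $d_{p,q+1}$ and $d_{p+1,q}$. So all labels are determined by the labels $d_{0,q}$, through a rule that does not depend on the system. The sequences $(d_{0,q})$ that occur are prescribed by (P2) and (P3). Every quadrilateral with positive sides is a face of such a polygon, and the flip of a quadrilateral with a side $0$ is forced.
\end{proof}

\subsection{Split polygons}
Suppose that $\Phi$ has been defined, bijectively and compatibly with faces, on polygons whose defect has height less than $N$. Call these polygons \emph{small}. For each $\beta$ of height $N$, we must define $\Phi$ on triangles of defect $\beta$ and check that it respects flips in quadrilaterals of defect $\beta$. It then extends to all polygons of defect $\beta$, compatibly with faces.

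If $\beta$ is a multiple of a simple root, or zero, Proposition \ref{pr:rankone} does this. From now on, fix $\beta$ of height $N$ which is not such a multiple. A face of a polygon of defect $\beta$ either has defect $\beta$ or is small.

Let $y$ be a polygon of $\cB$ of defect $\beta$ with a split diagonal $e$. The inner and outer faces of $e$ are small. Applying $\Phi$ to them and gluing, we obtain a polygon $\Phi_e(y)$ of $\cP$. For fixed $e$, this is a bijection between the polygons of defect $\beta$ in which $e$ is split. It obeys three rules.
\begin{enumerate}
\item[(R1)] If $e'$ is split and does not cross $e$, then $\Phi_{e'}(y)=\Phi_e(y)$.
\item[(R2)] If $S$ contains the ends of $e$ and $y|_S$ is small, then $\Phi_e(y)|_S=\Phi(y|_S)$. Moreover $\Phi_{e'}(y)=\Phi_e(y)$ for every split $e'$ with ends in $S$.
\item[(R3)] If $S$ contains the ends of $e$ and $y|_S$ has defect $\beta$, then $e$ is split in $y|_S$. The polygon $y$ is obtained from $y|_S$ by gluing on straight pieces, and $\Phi_e(y)$ is obtained from $\Phi_e(y|_S)$ in the same way.
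\end{enumerate}
For (R1), cut along both diagonals. For (R2) and (R3), cut along $e$ and along the boundary of $y|_S$, and note that each piece outside $y|_S$ lies on one side of $e$. In every case we use only that $\Phi$ commutes with faces of small polygons.

The key point is the following comparison of crossing diagonals.

\begin{Lemma}\label{le:quad}
Let $y$ be a quadrilateral of $\cB$ of defect $\beta$ in which $02$ is split. Then $\Phi_{02}(y)$ has the same label $d_{13}$ as $y$. If $13$ is also split, then $\Phi_{13}(y)=\Phi_{02}(y)$. The same holds with $02$ and $13$ exchanged.
\end{Lemma}
\begin{proof}
By symmetry we may assume that $02$ is split. Put $\gamma=D_{012}$.

Suppose first that $d_{01}$ is long. We will subdivide the side $01$ at a vertex $u$, so that in the resulting pentagon $z$ the diagonal $u3$ is split and $\Phi_{u3}(z)=\Phi_{02}(z)$. Since $13$ lies in the inner face of $u3$, the lemma for $y$ then follows from (R1) and (R3).

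\emph{Case 1: $\gamma$ is not a multiple of a simple root.} By (S), we can choose $u$ with $\delta(u,2)\notin\{0,\gamma\}$. Then $\delta(u,3)\ge\delta(u,2)\ne0$. Also $D_{0u2}\ne0$, so (H) gives $D_{0u3}\ne0$, that is, $\delta(u,3)\ne\beta$. Thus $u3$ is split. The face $0u23$ has defect $\beta-\delta(u,2)$ and is small, so (R2) applies.

\emph{Case 2: $\gamma\in\N\alpha_j$.} Choose $u$ with $d_{u1}=\eta_j$. As $D_{u12}\le\gamma$, equation \eqref{eq:CG} gives $D_{u12}=0$. Hence the face $0u23$ has defect $\beta$, and by (R3) we may work with this face in place of $z$. Its diagonal $02$ still has $\delta(0,2)=\gamma$, and its middle side is $\eta_j+d_{12}$.

Subdivide this middle side in the other order, at a vertex $v$ with $d_{v2}=\eta_j$. Again \eqref{eq:CG} gives $D_{0v2}=0$. So $\delta(0,v)=\gamma$, and $0v$ is split. The face $0v23$ has defect $\beta-\gamma\notin\N\alpha_j$, so $D_{v23}\ne0$ by (L). As $\delta(v,3)\le\beta-\gamma$, the diagonal $v3$ is split. Next, $\delta(u,3)\ge\delta(v,3)\ne0$, and $D_{0u2}=\gamma\ne0$ implies $D_{0u3}\ne0$ by (H). So $u3$ is split too. Consecutive members of the list
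$$02,\quad 0v,\quad v3,\quad u3$$
do not cross. Now (R1) and (R3) give $\Phi_{u3}(z)=\Phi_{02}(z)$.

For general $y$, extend it on the left by a long weight, to a pentagon $z$ with new vertex $\ell$. By (H), $D_{\ell01}=D_{\ell02}=0$. So the face $y'$ on $\ell123$ has defect $\beta$ and a long first side, and $\ell2$ is split. By (R1), $\Phi_{02}(z)=\Phi_{\ell2}(z)$. By (R3), this pentagon has faces $\Phi_{02}(y)$ and $\Phi_{\ell2}(y')$. The lemma for $y'$ shows that it has the correct label $d_{13}$, and that it equals $\Phi_{13}(z)$ when $13$ is split. Restricting to $0123$ finishes the proof.
\end{proof}

\begin{Proposition}\label{pr:split}
The polygon $\Phi(y):=\Phi_e(y)$ is independent of $e$ and has the same labels as $y$. This defines a bijection between the split polygons of defect $\beta$ in $\cB$ and in $\cP$. It commutes with passage to every face which is small or split.
\end{Proposition}
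\begin{proof}
Let $e'$ be any other diagonal. We must show that $\Phi_e(y)$ has the correct label on $e'$, and that it equals $\Phi_{e'}(y)$ if $e'$ is split. If the diagonals do not cross, this follows from the definition and (R1). If they cross, consider the face on their four ends. Use (R2) if it is small, and use (R3) and Lemma \ref{le:quad} otherwise. The map is bijective because each $\Phi_e$ is, and the labels determine which diagonals are split.

For a split face of defect $\beta$, choose $e$ in it and use (R3). A straight face is determined by its labels. If a face is small and not straight, some piece outside it is also not straight. The diagonal separating the two is split, and (R2) applies.
\end{proof}

\subsection{Construction of the equivalence}
Call a triangle \emph{long} if both its sides are long. Let $b$ be a long triangle of $\cB$ of defect $\beta$. By (S), it has presentations on the left and on the right. For a presentation $y$, the quadrilateral $\Phi(y)$ is a subdivision of a triangle of $\cP$, which we call $\Phi(b)$.

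A left presentation and a right presentation are faces of one split pentagon, so they give the same triangle by Proposition \ref{pr:split}. Hence $\Phi(b)$ is well defined. This comparison of the two sides is modelled on the use of two commuting crystal structures by Kashiwara and Saito \cite{KS}.

\begin{Lemma}\label{le:long}
On long triangles of defect $\beta$, the map $\Phi$ has the following properties.
\begin{enumerate}
\item Subdividing one side of $b$ and of $\Phi(b)$ in the same way gives quadrilaterals with the same labels.
\item $\Phi$ is bijective.
\item $\Phi(\kappa*b)=\kappa*\Phi(b)$ and $\Phi(b*\kappa)=\Phi(b)*\kappa$ for all $\kappa\in X_+$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Subdivide the other side of $b$ as well, using a presentation. The resulting pentagon is split. Its image has the same labels and is the corresponding subdivision of $\Phi(b)$.

(2) Suppose that $\Phi(b)=\Phi(b')$. Let $y$ be a presentation of $b$, and let $y'$ be the same subdivision of $b'$. By (1), $y'$ is also split. Then $\Phi(y)=\Phi(y')$, since both are the same subdivision of $\Phi(b)$. So $y=y'$ and $b=b'$. By (P2), an injection is a bijection.

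(3) Take a right presentation $y$ of $b$, and extend it on the left by $\kappa$ to a split pentagon $z$. By (H), deleting the old first vertex from $z$ gives a right presentation of $\kappa*b$. Since $\Phi(z)$ is the left extension of $\Phi(y)$, the first identity follows. The second is symmetric.
\end{proof}

\begin{Lemma}\label{le:H}
Property \emph{(H)} holds for the quadrilaterals of $\cP$ of defect $\beta$.
\end{Lemma}
\begin{proof}
A split quadrilateral has the labels of a quadrilateral of $\cB$, so it satisfies (H). The only other possible failure is a quadrilateral $x$ with $D_{012}=D_{123}=\beta$.

Extend such an $x$ on both sides by long weights, with new vertices $\ell$ and $r$. The defect is still $\beta$, so $\delta(\ell,1)=\delta(2,r)=0$, and the face $\ell12r$ is a quadrilateral of the same kind. We may therefore assume that $x$ has sides $\lambda,\mu,\nu$ with $\lambda$ and $\nu$ long.

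Let $b$ be a triangle of $\cB$ with sides $\mu,\nu$ and defect $\beta$. By (H), $\lambda*b$ is a long triangle of defect $\beta$, and subdividing its first side as $(\lambda,\mu)$ recovers the left extension of $b$. By Lemma \ref{le:long}(1), the same subdivision of $\Phi(\lambda*b)$ has $D_{012}=0$ and $D_{123}=\beta$. Distinct $b$ give distinct quadrilaterals, so we obtain $c_{\mu\nu}^{\mu+\nu-\beta}$ of them. By (P2) and (P3), this is the total number of quadrilaterals of $\cP$ with sides $\lambda,\mu,\nu$, defect $\beta$ and $D_{123}=\beta$. So $x$ cannot exist.
\end{proof}

Now (H) holds in both systems for all defects at most $\beta$. In this range the operations $b\mapsto\kappa*b$ and $b\mapsto b*\kappa$ preserve the defect. They are injective, since $b$ is recovered by subdividing.

Fix a long weight $\kappa$. In either system, consider a triangle $012$ with sides $\kappa+\lambda$ and $\mu+\kappa$ and defect $\beta$. Subdivide its sides as $(\kappa,\lambda)$ and $(\mu,\kappa)$, at vertices $u$ and $v$. The triangle has the form $\kappa*b*\kappa$, with $b$ of defect $\beta$, exactly when $\delta(u,v)=\beta$. By (H) for the face $0uv2$, this is equivalent to
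$$\delta(u,2)=\beta\quad\text{and}\quad\delta(0,v)=\beta .$$
Each of these two conditions involves the subdivision of only one side, so $\Phi$ preserves it by Lemma \ref{le:long}(1). Hence the formula
$$\kappa*\Phi(b)*\kappa=\Phi(\kappa*b*\kappa)$$
defines a label-preserving bijection $\Phi$ on all triangles of defect $\beta$. By Lemma \ref{le:long}(3), equation \eqref{eq:ext} and injectivity, it agrees with the earlier definition on long triangles and commutes with all left and right extensions.

\subsection{Compatibility of associators}
Let $y$ be a quadrilateral of $\cB$ of defect $\beta$. We must find a quadrilateral of $\cP$ whose four triangular faces are the images of those of $y$. Suppose first that $d_{01}$ and $d_{23}$ are long. There are three cases.

If $y$ is split, we take $\Phi(y)$. Its small faces are correct by Proposition \ref{pr:split}. By (H), a triangular face of defect $\beta$ must be $013$ or $023$. That face is long and $y$ is a presentation of it, so its image is correct by definition.

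If $D_{012}=\beta$, then $y$ is the right extension of its face $b=y|_{012}$, and we take the right extension of $\Phi(b)$. The faces $023$ and $123$ are straight in both quadrilaterals, by (H). The face $013$ is correct because $\Phi$ commutes with extension. The case $D_{123}=\beta$ is symmetric.

In the remaining case $D_{012}=D_{123}=0$, and the faces $013$ and $023$ are long of defect $\beta$. Subdivide the side $01$ at a vertex $u$ so that $0u13$ is a presentation of $013$. In the resulting pentagon $z$, the diagonal $u3$ is split and $\delta(0,2)=0$. So $0u23$ is a presentation of $023$. The face $0123$ of $\Phi(z)$ is the required quadrilateral.

Now let $y$ be arbitrary, and let $x$ be glued from $\Phi(y|_{012})$ and $\Phi(y|_{023})$. Extend $y$ on both sides by a long weight $\kappa$, and delete the vertices $0$ and $3$. By (H), the resulting quadrilateral $y^+$ has triangular faces
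$$\kappa*y|_{012},\qquad\kappa*y|_{023}*\kappa,\qquad\kappa*y|_{013}*\kappa,\qquad y|_{123}*\kappa .$$
The same holds for $x^+$. The first two faces of $x^+$ are the images of those of $y^+$. By the cases already treated, so are the last two. As extension is injective and commutes with $\Phi$, we get $x|_{013}=\Phi(y|_{013})$ and $x|_{123}=\Phi(y|_{123})$.

This completes the induction, so an isomorphism $\Phi$ exists.

For uniqueness, let $\Phi'$ be another isomorphism. The two agree on polygons whose defect is a multiple of a simple root, since these are determined by their labels. For any other $\beta$, assume by induction that they agree on small polygons. By (P3), they agree on split polygons of defect $\beta$. By (S), they then agree on long triangles of defect $\beta$, and by the injectivity of extension, on all triangles of defect $\beta$. This proves Theorem \ref{th:poly}.

\subsection{Compatibility of commutors}
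By Theorem \ref{th:poly}, there is exactly one isomorphism between any two polygon systems. With the dictionary of section \ref{se:moncat}, this gives Theorem \ref{th:rigid}(1).

In particular, there is exactly one isomorphism $\sigma:\cP\to\cP^{op}$, and so exactly one commutor satisfying the cactus axiom. Its square is an automorphism of $\cP$, and is therefore the identity. Finally, $\Phi$ intertwines the commutors of $\cB$ and $\cP$, because both composites are isomorphisms $\cB\to\cP^{op}$. This proves Theorem \ref{th:rigid}(2).

In section 3 we showed that $\CS$ is a combinatorial category and that its geometric commutor satisfies the cactus axiom. Theorem \ref{th:main} now follows from Theorem \ref{th:rigid}.

\end{document}
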